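# Minimax estimation for piecewise-deterministic Markov processes with unknown flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe the post-jump locations and the inter-jumping times of one trajectory of a $d$-dimensional piecewise-deterministic Markov process whose flow is unknown. Up to logarithmic factors, we determine the minimax rates, in every $L^p$ norm, for the conditional density of the inter-jumping times and for the jump rate. For smoothness $\beta$ and $p\le 2+d/\beta$, the rate is $n^{-\beta/(2\beta+d)}$, and knowing the flow would not improve it. For larger $p$, it is $n^{-(\beta+1/p)/(2\beta+d+1)}$. The transition density can be estimated at the rate of a directly observed Markov chain, although no pre-jump location is available. These results do not require the flow to be identifiable.

## 1. Introduction

The subject of this paper is the estimation of the local characteristics of a piecewise-deterministic Markov process (PDMP) from the record of its jumps along one trajectory, when the motion between the jumps is neither known nor observed.

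A PDMP, as defined by Davis [8], follows a flow $\Phi$, jumps at a rate $\lambda$ or upon reaching the boundary of its state space, and restarts according to a kernel $Q$. Its embedded chain consists of the post-jump locations $Z_i$ and the inter-jumping times $S_i$. If the flow is known, this chain determines the whole path. Otherwise, one knows neither where the process has travelled nor from where it has jumped. This is the situation of a component which degrades according to an unknown law and whose state is measured only after each repair.

Azaïs, Dufour and Gégout-Petit [4] started the nonparametric study of these models. Building on Aalen's multiplicative intensity model [1], they constructed from the embedded chain alone a uniformly consistent estimator of the conditional density $f(x,t)$ of $S_{i+1}$ given $Z_i=x$. They gave no rate. Azaïs and Muller-Gueudin [5] proved a central limit theorem for a kernel estimator of a Lipschitz $f$ on $\mathbf R^d\times\mathbf R_+$. Its rate approaches $n^{-1/(d+3)}$, as for an arbitrary function of $d+1$ variables.

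The work on $\lambda$ and $Q$ uses the flow or, equivalently, the whole path. This applies to the jump rate estimator of [5], to the transition density estimator of Azaïs [2], and to the one-dimensional methods of Fujii [10], Krell [13], and Krell and Schmisser [14]. The last of these is minimax up to a logarithmic factor. A recent account is given by Azaïs and Denis [3]. When the flow is unknown, it is natural to smooth $f$ in all its $d+1$ variables and to use $\lambda(x)=f(x,0)$. For smoothness $\beta$, this gives the rate $n^{-\beta/(2\beta+d+1)}$.

We prove that this rate is optimal only in the uniform norm. In $L^p$, the minimax rate for both $f$ and $\lambda$ is, up to logarithmic factors,

$$
n^{-\frac{\beta}{2\beta+d}}\quad\text{if } 1\le p\le 2+\frac d\beta,\qquad\qquad n^{-\frac{\beta+1/p}{2\beta+d+1}}\quad\text{if } 2+\frac d\beta\le p\le\infty .
$$

In the first range, which always contains $p=1$ and $p=2$, the time variable and the ignorance of the flow cost at most a logarithmic factor. We also estimate the density of $Q$ at the rate $n^{-\beta/(2\beta+2d)}$ of a directly observed Markov chain [7]. Forced jumps are allowed and need not be labelled.

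The main difficulty is that one cannot first estimate the flow and then plug it in, because the flow is in general not identifiable. This separates our problem from the estimation of a differential equation from noisy positions [17]. It also separates it from reconstruction and prediction by delay coordinates [6, 18], which concern generic observables.

Our approach has two steps. First, the semigroup property allows us to encode the function $\lambda(\Phi(x,t))$ by repeatedly doubling the time interval. Its metric entropy is therefore nearly that of a function of $d$ variables, whatever the regularity of the flow. A minimum distance estimator in the manner of Yatracos [20] then gives the rate for $f$. This does not give the rate for $\lambda$, which is a trace on the null set $\{t=0\}$. In the second step, we treat the first estimator as a dictionary of curves, and we predict $\lambda(x)$ from the jump times recorded after visits near $x$. When $x$ moves backwards along an orbit, these predictions form a single sequential problem, although the orbit is unknown. A robust version of the halving algorithm (see Littlestone [16]) shows that few of them are wrong.

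We combine the different levels of accuracy by the intersection rule of Lepski [15] and Goldenshluger and Nemirovski [11]. A polynomial gap between $L^2$ and uniform rates was noticed for composite functions by Juditsky, Lepski and Tsybakov [12]. Our estimators search through very large finite sets, and we make no claim about their computational cost. We do not determine the logarithmic factors.

Section 2 gives the model, the assumptions and the results. Section 3 collects the tools, and Section 4 proves the upper bounds. The examples which yield the lower bounds are in Section 5. The mistake bound for the prediction rule is proved in Appendix A.

## 2. Problem formulation

### 2.1. Definition of a PDMP

Let $E$ be a bounded open subset of $\mathbf R^d$. The local characteristics are the following.

- The flow $\Phi:E\times\mathbf R_+\to\overline E$ is measurable and continuous in time, with $\Phi(x,0)=x$. Its exit time is $t^\star(x)=\inf\{t>0:\Phi(x,t)\in\partial E\}$. For $t<t^\star(x)$ and $s\ge0$, we have $\Phi(x,t+s)=\Phi(\Phi(x,t),s)$.
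- The jump rate $\lambda:E\to\mathbf R_+$ is measurable and bounded.
- $Q$ is a Markov kernel from $\overline E$ to $E$.

For $t<t^\star(x)$, put

$$
\overline\lambda(x,t)=\lambda(\Phi(x,t)),\qquad G(x,t)=\exp\Big(-\int_0^t\overline\lambda(x,s)\,ds\Big),\qquad f(x,t)=\overline\lambda(x,t)G(x,t).
$$

Let $\mathcal F_i=\sigma(Z_0,S_1,Z_1,\dots,S_i,Z_i)$. Given $\mathcal F_i$, the time $S_{i+1}$ has survival function $G(Z_i,t)\mathbf 1_{\{t<t^\star(Z_i)\}}$. It is assumed to be almost surely finite. The location $Z_{i+1}$ is then drawn from $Q(\Phi(Z_i,S_{i+1}),\cdot)$. The law of $Z_0$ is arbitrary, and $R$ denotes the transition kernel of $(Z_i)$.

For convenience, the number of observed jumps is $2n$. Thus an estimator is a function of $(Z_0,S_1,Z_1,\dots,S_{2n},Z_{2n})$.

### 2.2. Assumptions

As in [4], we work on a compact subset of $E$ and before the exit times of its points. After a change of units, we take the cube $D=[0,1]^d\subset E$ and the time interval $[0,1]$. We also put $\mathcal K=[1/4,3/4]^d$. The Lebesgue measure of a set $B$ is $|B|$.

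A function on $\mathbf R^k$ belongs to $\mathcal H(\beta,L)$ if its derivatives of orders $0,\dots,\ell=\lceil\beta\rceil-1$ are bounded by $L$, and those of order $\ell$ are $(\beta-\ell)$-Hölder with constant $L$. A function on a subset of $\mathbf R^k$ belongs to $\mathcal H(\beta,L)$ if it has such an extension. Fix $\beta,\gamma>0$, $L\ge4$, $0<m\le1/2$ and an integer $k_0\ge1$.

**Assumptions 2.1 (the jumps).**

a) $t^\star>1$ on $D$.

b) $R^{k_0}(x,B)\ge m|B|$ for every $x\in E$ and every Borel set $B\subset D$.

**Assumptions 2.2 (regularity).**

a) For every $t\in[0,1]$, $\overline\lambda(\cdot,t)$ belongs to $\mathcal H(\beta,L)$ on $\{t^\star>t\}$.

b) For every $x\in D$, $\overline\lambda(x,\cdot)$ belongs to $\mathcal H(\gamma,L)$ on $[0,1]$.

We denote by $\mathcal P$ the class of the models which satisfy Assumptions 2.1 and 2.2. Neither $\Phi$, nor $t^\star$, nor $Q$ has to be continuous in space. We denote by $\mathcal P_{Lip}$ the subclass in which $\Phi$ is $L$-Lipschitz on $D\times[0,1]$.

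Assumptions 2.2 hold with $\gamma=\beta$ and some $L$ if $\lambda$ has Hölder smoothness $\beta$ and $\Phi$ is generated by a vector field of smoothness $\max(\beta,1)$. For a bounded jump rate, the Lipschitz condition on $f$ made in [4] gives Assumption 2.2 a) with $\beta=1$.

The next assumptions are needed only for estimating $Q$. They define a subclass $\mathcal P_Q$ of $\mathcal P$.

**Assumptions 2.3 (the transition kernel).**

a) $\lambda\ge m$ on $D$. For $x\in E$, the restriction of $Q(x,\cdot)$ to $D$ has a density $q(x,\cdot)$.

b) The function $\lambda(\Phi(x,t))\,q(\Phi(x,t),z)$ belongs to $\mathcal H(\beta,L)$ in $(x,z)\in\{t^\star>t\}\times D$ for every $t\in[0,1]$. It belongs to $\mathcal H(\gamma,L)$ in $t\in[0,1]$ for every $(x,z)\in D^2$.

The positive constants $c,C$ depend only on $E,d,\beta,\gamma,L,m,k_0$, and may change from line to line. All statements are for $n$ larger than such a constant. The estimators may use these parameters, but nothing else about the model.

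### 2.3. Main results

The error on $\lambda$ will be measured on the part of $D$ swept by the flow, that is, with respect to

$$
\pi(B)=\int_D\int_0^{1/2}\mathbf 1_B(\Phi(x,t))\,dt\,dx,\qquad B\subset D .
$$

For Lipschitz flows, this controls the usual norms.

**Lemma 2.4.** *In $\mathcal P_{Lip}$, we have $\pi(B)\ge |B|/(4L^{d+1})$ for every Borel set $B\subset\mathcal K$.*

*Proof.* Let $t\le1/(4L)$ and $y\in\mathcal K$. The continuous map $x\mapsto y+x-\Phi(x,t)$ sends $D$ into itself. By Brouwer's theorem, $y\in\Phi(D,t)$. Hence $B$ is the image of $\{x\in D:\Phi(x,t)\in B\}$ under an $L$-Lipschitz map, and this set has measure at least $L^{-d}|B|$. It remains to integrate in $t$. ∎

We treat $\lambda$ and $q$ together by means of the following notation.

- **Case I** (class $\mathcal P$): $\xi=x$, $E'=E$, $D'=D$, $d'=d$, $\pi'=\pi$ and $\kappa(\xi)=\lambda(x)$.
- **Case II** (class $\mathcal P_Q$): $\xi=(x,z)$, $E'=E\times D$, $D'=D^2$, $d'=2d$, $\pi'=\pi\otimes dz$ and $\kappa(\xi)=\lambda(x)q(x,z)$. We set $\Phi(\xi,t)=(\Phi(x,t),z)$ and $t^\star(\xi)=t^\star(x)$.

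In both cases, let

$$
h(\xi,t)=\kappa(\Phi(\xi,t)),\qquad p'=2+\frac{d'}\beta,\qquad p^\star=2+\frac d\beta .
$$

The structure that we exploit is the identity

$$
h(\xi,t+s)=h(\Phi(\xi,t),s),\qquad t+s<t^\star(\xi).\tag{1}
$$

The construction rests on three propositions. The first one is obtained by ordinary smoothing.

**Proposition 2.5.** *There are estimators $\widehat G$ and $\check h$, based on the first $n$ jumps, such that in $\mathcal P$, with probability at least $1-n^{-3}$,*

$$
\sup_{D\times[0,1]}|\widehat G-G|\le Cn^{-1/p^\star}\sqrt{\log n},\qquad \sup_{D\times[0,1]}|\check h-\overline\lambda|\le\rho_n:=Cn^{-\gamma/(\gamma p^\star+1)}\sqrt{\log n}.
$$

*Proof.* See Subsection 4.1. ∎

The second one removes the time variable from the rate.

**Proposition 2.6.** *In both cases, there is an estimator $\widetilde h$, based on the first $n$ jumps, such that with probability at least $1-n^{-3}$,*

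$$
\int_{D'}\int_0^1|\widetilde h-h|^{p'}\,dt\,d\xi\le\frac{(\log n)^C}n .
$$

*Proof.* See Subsections 4.2 and 4.3. ∎

The third one recovers the trace $\kappa=h(\cdot,0)$ at the same rate.

**Proposition 2.7.** *In both cases, there is an estimator $\widetilde\kappa$ with values in $[0,L]$ such that with probability at least $1-3n^{-3}$,*

$$
\int_{D'}|\widetilde\kappa-\kappa|^{p'}\,d\pi'\le\frac{(\log n)^C}n .
$$

*Proof.* See Subsection 4.4. ∎

For $1\le p\le\infty$, define

$$
\alpha(p)=\frac{\beta}{2\beta+d}\quad\text{if }p\le p^\star,\qquad\qquad\alpha(p)=\frac{\gamma+1/p}{\gamma p^\star+1}\quad\text{if }p\ge p^\star .
$$

The two expressions agree at $p^\star$. The first one does not involve the smoothness in time. The second one equals $(\beta+1/p)/(2\beta+d+1)$ when $\gamma=\beta$.

**Theorem 2.8.** *There are bounded estimators $\widehat f$, $\widehat\lambda$ and $\widehat q$ with the following properties.*

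*a) For every model in $\mathcal P$, with probability at least $1-n^{-2}$, for all $p\in[1,\infty]$,*

$$
\|\widehat f-f\|_{L^p(D\times[0,1])}+\|\widehat\lambda-\lambda\|_{L^p(\pi)}\le(\log n)^C\,n^{-\alpha(p)} .\tag{2}
$$

*b) For every model in $\mathcal P_Q$, with probability at least $1-n^{-2}$, for all $p\in[1,2+2d/\beta]$,*

$$
\|\widehat q-q\|_{L^p(\pi\otimes dz)}\le(\log n)^C\,n^{-\beta/(2\beta+2d)} .
$$

*Proof.* a) We use Case I. At each point, let $\widehat h$ be the projection of $\widetilde h$ on $[\check h-\rho_n,\check h+\rho_n]$. Let $\widehat\lambda$ be the projection of $\widetilde\kappa$ on $[\check h(\cdot,0)-\rho_n,\check h(\cdot,0)+\rho_n]$. Truncate both to $[0,L]$, and put $\widehat f=\widehat h\,\widehat G$.

On the events of the three propositions, these intervals contain the true values, so the projections do not increase the errors. Each of the errors $e=\widehat h-\overline\lambda$ and $e=\widehat\lambda-\lambda$ therefore satisfies $\|e\|_{p^\star}^{p^\star}\le(\log n)^C/n$ and $\|e\|_\infty\le2\rho_n$. The first bound settles the case $p\le p^\star$. For $p>p^\star$, we use

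$$
\|e\|_p\le\|e\|_{p^\star}^{p^\star/p}\,\|e\|_\infty^{1-p^\star/p},\qquad \frac1p+\Big(1-\frac{p^\star}p\Big)\frac{\gamma}{\gamma p^\star+1}=\alpha(p).
$$

Finally, $|\widehat f-f|\le|\widehat h-\overline\lambda|+L|\widehat G-G|$ and $\alpha(p)\le1/p^\star$.

b) Take $\widetilde\kappa$ from Case II and put $\widehat q=\widetilde\kappa/\max(\widehat\lambda,m)$. Then $|\widehat q-q|\le|\widetilde\kappa-\kappa|/m+L|\widehat\lambda-\lambda|/m^2$. We conclude by Proposition 2.7 and the inequality $|\widehat\lambda-\lambda|^{p'}\le L^{p'-p^\star}|\widehat\lambda-\lambda|^{p^\star}$. ∎

To state the optimality of these bounds, we consider the minimax risks

$$
\mathcal R_n(f,p)=\inf_{\widehat f}\sup_{\mathcal P}\mathbb E\|\widehat f-f\|_{L^p(D\times[0,1])},\qquad
\mathcal R_n(\lambda,p)=\inf_{\widehat\lambda}\sup_{\mathcal P_{Lip}}\mathbb E\|\widehat\lambda-\lambda\|_{L^p(\mathcal K)},
$$

$$
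\mathcal R_n(q,p)=\inf_{\widehat q}\sup_{\mathcal P_{Lip}\cap\mathcal P_Q}\mathbb E\|\widehat q-q\|_{L^p(\mathcal K\times D)} .
$$

**Theorem 2.9.** *Let $1\le p\le\infty$.*

*a) If $\gamma\ge\beta$ or $p\le p^\star$, then $\mathcal R_n(f,p)$ and $\mathcal R_n(\lambda,p)$ lie between $c\,n^{-\alpha(p)}$ and $(\log n)^Cn^{-\alpha(p)}$.*

*b) If $p\le2+2d/\beta$, then $\mathcal R_n(q,p)$ lies between $c\,n^{-\beta/(2\beta+2d)}$ and $(\log n)^Cn^{-\beta/(2\beta+2d)}$.*

*The lower bounds of a) for $p\le p^\star$, and that of b), remain true if the flow is given to the statistician.*

*Proof.* The upper bounds follow from Theorem 2.8 and Lemma 2.4, because the estimators and their targets are bounded. The lower bounds are proved in Section 5. ∎

When the law of the next jump time determines the starting point in a stable way, the flow can be recovered as well.

**Corollary 2.10.** *Consider the models of $\mathcal P_{Lip}$ such that, for $x,y\in D$ and $t\le1/(4L)$,*

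$$
|\Phi(x,t)-\Phi(y,t)|\ge m|x-y|,\qquad\|\overline\lambda(x,\cdot)-\overline\lambda(y,\cdot)\|_{L^2[0,1/2]}\ge m|x-y| .
$$

*There is an estimator $\widehat\Phi$ such that, for each of them, with probability at least $1-n^{-3}$,*

$$
\sup_{t\le1/(4L)}\|\widehat\Phi(\cdot,t)-\Phi(\cdot,t)\|_{L^2(\mathcal K)}\le(\log n)^Cn^{-\beta/(2\beta+d)} .
$$

*Proof.* We use Case I. Fix a sequence of such models whose functions $h$ are dense, in $L^2(D\times[0,1])$, among those of the class. Select the first one which minimizes the distance to $\widetilde h$ up to $1/n$. Call $\widehat\Phi$ its flow and $h_1$ its function $h$.

Put $e(x)=\|h_1(x,\cdot)-h(x,\cdot)\|_{L^2[0,1]}$, so that $\|e\|_{L^2(D)}\le2\|\widetilde h-h\|_2+1/n$. For $x\in\mathcal K$ and $t\le1/(4L)$, the points $y=\Phi(x,t)$ and $y_1=\widehat\Phi(x,t)$ belong to $D$. By (1), applied in both models,

$$
m|y_1-y|\le\|h_1(y_1,\cdot)-h_1(y,\cdot)\|_{L^2[0,1/2]}\le e(x)+e(y).
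$$

Moreover $\int_{\mathcal K}e(\Phi(x,t))^2dx\le m^{-d}\int_De^2$. Proposition 2.6 completes the proof. ∎

**Remark 2.11.** For a given $p$, the smoothness need not be known. Suppose that $\gamma=\beta\in[\beta_0,\beta_1]$ with $\beta_0>0$. The constants in the proofs are uniform over this interval, and $\mathcal H(\beta,L)\subset\mathcal H(\beta',2dL)$ for $\beta'\le\beta$. Compute $\widehat f_j$ with the parameters $(\beta_0+j/\log n,\,2dL)$, and let $\varepsilon_j$ be the corresponding bound in (2). Following Lepski [15], select the largest $j$ such that $\|\widehat f_j-\widehat f_i\|_p\le2\varepsilon_i$ for all $i\le j$. If $i$ is the last index with $\beta_0+i/\log n\le\beta$, the error is at most $3\varepsilon_i$ with probability $1-O(n^{-2}\log n)$. This is again the rate (2). The same rule applies to $\lambda$ in $L^p(\mathcal K)$ over $\mathcal P_{Lip}$.

## 3. Preliminary discussion

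Put $F(\xi,t)=h(\xi,t)G(x,t)$ and condition on $\mathcal F_i$, with $Z_i=x\in D$. In Case II, the law of $(Z_{i+1},S_{i+1})$ has density $F((x,z),t)$ on $D\times[0,1]$. In Case I, the law of $S_{i+1}$ has density $F(x,t)=f(x,t)$ on $[0,1]$. In Case I, integrals in $z$ are to be omitted, and $(Z_i,z)$ and $(Z_i,Z_{i+1})$ are to be read as $Z_i$.

By the product and chain rules, $h$, $G$ and $F$ have Hölder norms at most $C$, of order $\beta$ in $\xi\in D'$ and of order $\gamma$ in $t\in[0,1]$.

### 3.1. Discretization

Let

$$
J=1+\Big\lceil\frac{\log_2n}{\min(\gamma,1)}\Big\rceil,\qquad\delta=2^{-J},\qquad M=2^{J-1}.
$$

Partition $[0,1]$ into the $2M$ intervals $I_i=[i\delta,(i+1)\delta)$, the last one being closed. Partition $D'$ into $n^{d'}$ equal cubes, and let $\overline\xi$ be the centre of the cube containing $\xi$. A *cell* is the product of a cube and an interval. A *step function* is a function which is constant on each cell. The number of cells is polynomial in $n$. On a cell, the oscillations of $h$, $G$ and $F$ are at most $Cn^{-\min(\beta,1)}\le Cn^{-1/p^\star}$.

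Our levels of accuracy are

$$
\mathcal L=\{2^{-k}:\ k\ge1,\ 2^{-k}\ge n^{-1/p'}\log n\}.
$$

The above oscillations, and the bound on $\widehat G-G$ in Proposition 2.5, are $o(a)$ uniformly in $a\in\mathcal L$. We shall build one estimator for each level, and combine them as follows.

**Lemma 3.1.** *Let $\mu$ be a measure of mass at most $1$, let $g$ take its values in $[0,L]$, and let $b\ge1$. Suppose that the functions $(g_a)_{a\in\mathcal L}$ satisfy $\mu(|g_a-g|>ba)\le\Lambda/(na^{p'})$. There is a function $\widehat g$ with values in $[0,L]$, computed pointwise from $b$ and the $g_a$, such that*

$$
\int|\widehat g-g|^{p'}d\mu\le Cb^{p'}\,\frac{\Lambda\log n+(\log n)^{p'}}n .
$$

*Proof.* Intersect $[0,L]$ successively with the intervals $[g_a-ba,g_a+ba]$, in decreasing order of $a$. Let $\widehat g$ be the left endpoint of the last nonempty intersection. If $a$ is the largest level at which $|g_a-g|>ba$, then $|\widehat g-g|\le4ba$ when $a<1/2$, and $|\widehat g-g|\le L$ when $a=1/2$. Each level thus contributes at most $Cb^{p'}\Lambda/n$ to the integral. If there is no such level, then $|\widehat g-g|\le2b\min\mathcal L\le4bn^{-1/p'}\log n$. ∎

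### 3.2. Local information in the embedded chain

**Lemma 3.2.** *There is a constant $c_1>0$ such that, for every measurable $\varphi:E\to[0,1]$ vanishing outside $D$ and every $y>0$,*

$$
\mathbb P\Big(\sum_{i<n}\varphi(Z_i)\mathbf 1_{\{S_{i+1}>1\}}\le c_1n\int_D\varphi-y\Big)\le e^{-y}.
$$

*Proof.* Let $U_j$ be the term of index $i=j(k_0+1)-1$, for $1\le j\le n/(k_0+1)$. It is $\mathcal F_{j(k_0+1)}$-measurable. By Assumptions 2.1, its conditional mean given $\mathcal F_{(j-1)(k_0+1)}$ is at least $me^{-L}\int\varphi$. Since $e^{-u}\le1-u/2$ on $[0,1]$, successive conditioning gives $\mathbb E\exp(-\sum_jU_j)\le\exp(-c_1n\int\varphi)$. Markov's inequality concludes. ∎

**Lemma 3.3.** *Let $1/r$ be an integer with $nr^{d'}\ge(\log n)^2$. There is a statistic $\widehat F_r(\xi,\phi)$, linear in $\phi$ and based on $n$ consecutive jumps, with the following property. Fix $\nu>0$. For $n$ large enough, every $\xi\in D'$ and every measurable $\phi:[0,1]\to[-1,1]$, with probability at least $1-n^{-\nu}$,*

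$$
\Big|\widehat F_r(\xi,\phi)-\int_0^1\phi(t)F(\xi,t)\,dt\Big|\le C_\nu\bigg(r^\beta\|\phi\|_1+\sqrt{\frac{\|\phi\|_1\log n}{nr^{d'}}}+\frac{\log n}{nr^{d'}}\bigg).
$$

*Proof.* Partition $D$ into cubes of side $r$, and let $B$ be the one containing $x$. Let $v(\cdot)$ be the vector of the monomials of degree at most $\ell$, in the coordinates which map $B$ to the unit cube. In these coordinates, such a polynomial $P$ satisfies $\sup_B|\nabla P|\le C\sup_B|P|$. We can therefore cut $B$ into a constant number $k_1^d$ of equal subcubes so that every such $P$ satisfies $|P|\ge\frac12\sup_B|P|$ on one of them.

Let $n_0=\lfloor c_1n(r/k_1)^d/2\rfloor$. For $i<n$, put $\chi_i=1$ if $Z_i$ is one of the first $n_0$ visits to some subcube, and $\chi_i=0$ otherwise. This variable is $\mathcal F_i$-measurable, and $\sum_i\chi_i\le k_1^dn_0$. By Lemma 3.2, every subcube is visited $n_0$ times, outside an event of probability $k_1^de^{-n_0}=o(n^{-\nu})$. On this exceptional event we set $\widehat F_r=0$. Outside it, the matrix $\Gamma=\sum_i\chi_iv(Z_i)v(Z_i)^\top$ has all its eigenvalues at least $cn_0$. The weights $\mu_i=\chi_iv(x)^\top\Gamma^{-1}v(Z_i)$ then satisfy

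$$
\sum_i|\mu_i|\le C,\qquad\sum_i\mu_iP(Z_i)=P(x)\quad\text{if }\deg P\le\ell .
$$

In Case I, let $W=1$. In Case II, let $B'$ be the cube of side $r$ containing $z$. Let $W$ vanish outside $B'$, and be equal on $B'$ to the polynomial of degree at most $\ell$ such that $\int WP=P(z)$ whenever $\deg P\le\ell$. By scaling, $|W|\le Cr^{-d}$. Define

$$
U_i=W(Z_{i+1})\phi(S_{i+1})\mathbf 1_{\{S_{i+1}\le1\}},\qquad\widehat F_r(\xi,\phi)=\sum_i\mu_iU_i .
$$

Taylor's formula and the two reproduction properties give, for every $t$,

$$
\Big|\sum_i\mu_i\int W(z')F((Z_i,z'),t)\,dz'-F(\xi,t)\Big|\le Cr^\beta .
$$

Thus $\sum_i\mu_i\mathbb E[U_i|\mathcal F_i]$ is within $Cr^\beta\|\phi\|_1$ of the target. The remaining error is

$$
v(x)^\top\Gamma^{-1}\sum_i\chi_iv(Z_i)\big(U_i-\mathbb E[U_i|\mathcal F_i]\big).
$$

Each coordinate of the sum is a martingale. Its increments are bounded by $b=Cr^{d-d'}$, and its predictable variation by $V=Cn_0r^{d-d'}\|\phi\|_1$. By Freedman's inequality [9], its absolute value exceeds $\sqrt{2Vy}+by$ with probability at most $2e^{-y}$. We take $y=(\nu+1)\log n$ and use $\|\Gamma^{-1}\|\le C/n_0$. ∎

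### 3.3. A prediction rule

This subsection is deterministic. Let $\mathcal G\subset[0,L]^M$ be a finite nonempty set of words, let $a,\theta_0>0$, and let $K\ge2\log_2\#\mathcal G+3$ be an integer. For $1\le s\le M$, let $\mathcal A_s$ be the family of the sets

$$
\{1\le j\le s':\ g(j)-g'(j)>(2K+1)a\},\qquad s'\le s,\quad g,g'\in\mathcal G .
$$

We want to guess the letter $w(s)$ of an unknown word from approximate values of its sums over these sets. The word need not belong to $\mathcal G$, and the errors on the sums may change arbitrarily with $s$.

**Proposition 3.4.** *There are measurable maps $\Pi_s:\mathbf R^{\mathcal A_s}\to[0,L]$, depending only on $\mathcal G,a,\theta_0,K$, with the following property. Let $M'\le M$, $w\in\mathbf R^{M'}$, $g^*\in\mathcal G$ and*

$$
\Delta\ge\sum_{j\le M'}\big(|g^*(j)-w(j)|-a\big)_+ .
$$

*Let $\mathcal I\subset\{1,\dots,M'\}$. For each $s\in\mathcal I$, let $H_s\in\mathbf R^{\mathcal A_s}$ satisfy*

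$$
\Big|H_s(A)-\sum_{j\in A}w(j)\Big|\le a\,\#A+\theta_0,\qquad A\in\mathcal A_s.\tag{3}
$$

*Then, for an absolute constant $C$,*

$$
\#\big\{s\in\mathcal I:\ |\Pi_s(H_s)-w(s)|>(2K+3)a\big\}\le CK^2\log\Big(2+\frac\Delta{\theta_0}\Big)\,\frac{\theta_0+\Delta}a .
$$

*Proof.* See Appendix A. ∎

## 4. Proofs of the main results

### 4.1. Uniform estimation

**Proof of Proposition 2.5.** We apply Lemma 3.3 in Case I at one point $(x,t)$ of each cell, with $\nu$ large enough for a union bound. The estimators are extended as step functions.

Take $r\asymp n^{-1/(2\beta+d)}$, and let $\widehat G(x,t)$ be $1-\widehat F_r(x,\mathbf 1_{[0,t]})$, truncated to $[e^{-L},1]$. This gives the first bound.

Next take integers $1/r$ and $1/b$ with $r^\beta\asymp b^\gamma\asymp n^{-\gamma/(\gamma p^\star+1)}$. On an interval of length $b$ in $[0,1]$ containing $t$, let $W_t$ be the kernel which represents evaluation at $t$ on the polynomials of degree less than $\gamma$. Then $|W_t|\le C/b$ and $|\int W_t(s)f(x,s)ds-f(x,t)|\le Cb^\gamma$. The lemma, applied to $bW_t/C$, gives

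$$
|\widehat F_r(x,W_t)-f(x,t)|\le C\bigg(b^\gamma+r^\beta+\sqrt{\frac{\log n}{nr^db}}+\frac{\log n}{nr^db}\bigg)\le Cn^{-\gamma/(\gamma p^\star+1)}\sqrt{\log n}.
$$

It remains to put $\check h(x,t)=\widehat F_r(x,W_t)/\widehat G(x,t)$. ∎

### 4.2. Approximation of $h$

We shall iterate a spatial interpolation $J$ times, so its norm must be close to $1$. The next lemma provides such an interpolation on an arbitrary set.

**Lemma 4.1.** *Every nonempty bounded set $V\subset\mathbf R^k$ has a subset $V_0$ of at most $(2J+3)^k$ elements such that each element of $V$ is a linear combination of $V_0$ with coefficients of $\ell^1$ norm at most $1+1/J$.*

*Proof.* The closed convex hull of $V\cup(-V)$ is the unit ball of a norm on the span of $V$. Let $\eta=1/(J+1)$, and let $V_0$ be a maximal $\eta$-separated subset of $V$ for this norm. Comparing volumes gives $\#V_0\le(1+2/\eta)^k$. The absolute value of a linear form of norm $1$ has supremum $1$ on $V$, hence at least $1-\eta$ on $V_0$. By the Hahn–Banach theorem, the convex hull of $V_0\cup(-V_0)$ contains the ball of radius $1-\eta=(1+1/J)^{-1}$. ∎

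**Proposition 4.2.** *For each $a\in\mathcal L$, there is a finite set $\mathcal N_a$ of step functions, with*

$$
\log\#\mathcal N_a\le a^{-d'/\beta}(\log n)^C,
$$

*such that the function $h$ of every model of the class is within $a$ of an element of $\mathcal N_a$, uniformly on $D'\times[0,1]$.*

*Proof.* Put $E_j=\{\xi\in E':t^\star(\xi)>(2^j-1)\delta\}$ for $0\le j<J$, and $E_J=D'$. For $\xi\in E_j$, consider the word

$$
w_j(\xi)=\big(h(\xi,i\delta)\big)_{0\le i<2^j}.
$$

If $\xi\in E_{j+1}$, then $\xi$ and $\Phi(\xi,2^j\delta)$ belong to $E_j$, and (1) gives the concatenation formula

$$
w_{j+1}(\xi)=\big(w_j(\xi),\ w_j(\Phi(\xi,2^j\delta))\big).\tag{4}
$$

*Nodes.* Define $r$ by $r^\beta=c_2a/J$, where $c_2$ is a small constant. Cover $E'$ by at most $Cr^{-d'}$ disjoint cubes of side $r$. On each cube $B$, let $v(\xi)\in\mathbf R^k$ be the vector of the monomials of degree at most $\ell$.

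Whenever $B\cap E_j\neq\emptyset$, apply Lemma 4.1 to $v(B\cap E_j)$. Allowing repetitions, we obtain $N_0=(2J+3)^k$ points $\xi_u\in B\cap E_j$, which we call nodes of level $j$. For every $\xi\in B\cap E_j$, there are coefficients $\mu_u(\xi)$ such that $v(\xi)=\sum_u\mu_u(\xi)v(\xi_u)$. By the spatial regularity of $h$, each letter of $w_j$ is within $Cr^\beta$ of a linear function of $v$ on $B\cap E_j$. Hence

$$
\Big\|w_j(\xi)-\sum_u\mu_u(\xi)w_j(\xi_u)\Big\|_\infty\le Cr^\beta,\qquad\sum_u|\mu_u(\xi)|\le1+\frac1J .\tag{5}
$$

Since $E_J=D'$, the nodes and the coefficients of level $J$ can be chosen independently of the model.

*Coding.* The *address* of $\xi\in E_j$ at level $j$ consists of its cube and of the numbers $\mu_u(\xi)$, rounded towards zero to multiples of $r^\beta/N_0$. There are at most $Cr^{-d'}(5N_0r^{-\beta})^{N_0}\le\exp((\log n)^C)$ possible addresses. The *code* of a model contains:

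- for each node $\xi$ of level $0$, the value $\kappa(\xi)$, rounded to a multiple of $r^\beta$;
- for each node $\xi$ of level $j+1\le J$, the addresses of $\xi$ and of $\Phi(\xi,2^j\delta)$ at level $j$.

A node is labelled by its level, its cube and its index $u$, and unused labels are left blank. The positions of the nodes are not recorded. There are at most $C(J+1)N_0r^{-d'}$ labels. The logarithm of the number of codes is therefore at most $a^{-d'/\beta}(\log n)^C$.

*Decoding.* The code gives the words of the nodes of level $0$ with error $e_0\le r^\beta$. Suppose that it gives those of level $j$ with error $e_j$. By (5), from the address of any $\xi\in E_j$ we reconstruct $w_j(\xi)$ with error at most $(1+1/J)e_j+Cr^\beta$. Here the rounding contributes at most $Lr^\beta$. By (4),

$$
e_{j+1}\le(1+1/J)e_j+Cr^\beta,\qquad\text{whence}\qquad e_J\le CJr^\beta .
$$

A last application of (5) shows that the code determines $w_J(\xi)$, for every $\xi\in D'$, with error at most $CJr^\beta$. This is at most $a/2$ if $c_2$ is small. We associate with each code the step function which takes the decoded values at the points $(\overline\xi,i\delta)$. The oscillation of $h$ on a cell is $o(a)$, and the result follows. ∎

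### 4.3. Estimation of $h$

**Proof of Proposition 2.6.** For $A\subset D'\times[0,1]$, define the occurrence and exposure measures

$$
N(A)=\sum_{i<n}\mathbf 1_A\big((Z_i,Z_{i+1}),S_{i+1}\big),\qquad Y(A)=\sum_{i<n}\int_D\int_0^1\mathbf 1_A\big((Z_i,z),t\big)\mathbf 1_{\{S_{i+1}\ge t\}}\,dt\,dz .
$$

For every real $u$, we have

$$
\mathbb E\exp\Big(uN(A)-(e^u-1)\int_Ah\,dY\Big)=1.\tag{6}
$$

Indeed, the exponential is a product over $i<n$, whose $i$th factor is $1$ if $Z_i\notin D$. If $Z_i=x\in D$, put

$$
l(t)=\overline\lambda(x,t)+(e^u-1)\int_D(\mathbf 1_Ah)((x,z),t)\,dz .
$$

The conditional mean of this factor given $\mathcal F_i$ is $\int_0^1l(t)e^{-\int_0^tl}\,dt+e^{-\int_0^1l}=1$.

Fix $a\in\mathcal L$ and $y>0$. We apply (6) with $u=\pm a/L$, using $e^u-1\le u+u^2$ and $h\le L$. We also apply Lemma 3.2, with $\varphi(x)$ equal to the measure of the section of $A$ at $x$. With probability at least $1-3e^{-y}$, we obtain

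$$
\Big|N(A)-\int_Ah\,dY\Big|\le aY(A)+\frac{Ly}a,\qquad c_1n|A|\le Y(A)+y.\tag{7}
$$

Take $y=2\log\#\mathcal N_a+4\log n$. With probability at least $1-n^{-3}$, (7) holds for all $a\in\mathcal L$ and all the sets $A=\{g-g'>5a\}$ with $g,g'\in\mathcal N_a$. We work on this event.

Let $g_a$ be the first element $g$ of $\mathcal N_a$ such that, for all these sets,

$$
\Big|N(A)-\int_Ag\,dY\Big|\le2aY(A)+\frac{Ly}a .
$$

If there is none, put $g_a=0$. By (7), an element $g^*$ with $\|g^*-h\|_\infty\le a$ satisfies these constraints. For $A=\{g_a-g^*>5a\}$ and for $A=\{g^*-g_a>5a\}$, it follows that

$$
5aY(A)\le\Big|\int_A(g_a-g^*)\,dY\Big|\le4aY(A)+\frac{2Ly}a .
$$

Thus $Y(A)\le2Ly/a^2$. By (7) and Proposition 4.2,

$$
\big|\{|g_a-h|>6a\}\big|\le\frac{Cy}{na^2}\le\frac{(\log n)^C}{na^{p'}} .
$$

Lemma 3.1, with $b=6$, provides $\widetilde h$. It is a step function with values in $[0,L]$. ∎

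### 4.4. Estimation of $\kappa$

**Proof of Proposition 2.7.** We condition on the first $n$ jumps, and assume that the bounds of Propositions 2.5 and 2.6 hold. The statistics $\widehat F_r$ below are computed from the last $n$ jumps. Lemma 3.3 applies to them by the Markov property. Fix $a\in\mathcal L$.

*The dictionary.* For $\xi\in D'$ and $1\le\tau<2M$, read $\widetilde h(\xi,\cdot)$ backwards from the time $\tau\delta$. That is, for $1\le j\le M$, put

$$
g_{\xi,\tau}(j)=\widetilde h(\xi,(\tau-j)\delta)\quad\text{if }j\le\tau,\qquad g_{\xi,\tau}(j)=0\quad\text{if }j>\tau .
$$

Let $\mathcal G$ be the set of these words. Since $\widetilde h$ is a step function, $\#\mathcal G\le2Mn^{d'}$. We may therefore take $K=\lceil C\log n\rceil$ in Subsection 3.3.

*The local statistics.* Let $1/r$ be the smallest integer such that $r^\beta\le c_3a$, where $c_3$ is a small constant. Then $nr^{d'}\ge cn^{2/p'}\ge(\log n)^2$. Let $\zeta\in D'$ have spatial component $x$. For $s\le M$ and $A\in\mathcal A_s$, define

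$$
H_{\zeta,s}(A)=\frac1\delta\,\widehat F_r(\overline\zeta,\phi),\qquad\phi(t)=\frac1{\widehat G(x,t)}\sum_{j\in A}\mathbf 1_{I_{s-j}}(t).
$$

We have $|\phi|\le e^L$ and $\|\phi\|_1\le e^L\delta\,\#A$. By Subsection 3.1,

$$
\Big|\frac1\delta\int_0^1\phi(t)F(\overline\zeta,t)\,dt-\sum_{j\in A}h(\zeta,(s-j)\delta)\Big|\le o(a)\,\#A .
$$

As $a,\zeta,s,A$ vary, there are only polynomially many distinct statistics $H_{\zeta,s}(A)$. We apply Lemma 3.3 to each $e^{-L}\phi$, with $\nu$ large enough for a union bound, and then choose $c_3$ small. With conditional probability at least $1-n^{-3}$, we get, for all $a,\zeta,s,A$,

$$
\Big|H_{\zeta,s}(A)-\sum_{j\in A}h(\zeta,(s-j)\delta)\Big|\le\frac a2\#A+C\sqrt{\frac{\#A\,\log n}{\delta nr^{d'}}}+\frac{C\log n}{\delta nr^{d'}}\le a\,\#A+\theta_0,\tag{8}
$$

where, for a large enough constant $C_1$,

$$
\theta_0=\frac{C_1\log n}{\delta\,n\,a^{p'-1}} .
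$$

We now work on the event (8). With the maps $\Pi_s$ of Proposition 3.4, our estimator of level $a$ is

$$
\widetilde\kappa_a(\zeta)=\text{the lower median of }\big(\Pi_s(H_{\zeta,s})\big)_{1\le s\le M}.
$$

Its definition does not involve the flow.

*Mistakes along an orbit.* Fix $\xi\in D'$ and $t_0\in[0,\delta)$. For $0\le i<2M$, put $\xi_i=\Phi(\xi,t_0+i\delta)$, and let

$$
\Delta(\xi,t_0)=\sum_{i<2M}\big(|\widetilde h-h|(\xi,t_0+i\delta)-a\big)_+ .
$$

Call a pair $(i,s)$ *bad* if $\xi_i\in D'$ and $|\Pi_s(H_{\xi_i,s})-\kappa(\xi_i)|>(2K+3)a$.

We count the bad pairs on a diagonal $i+s=\tau$, where $1\le\tau<2M$. Let $M'=\min(\tau,M)$ and $w(j)=\kappa(\xi_{\tau-j})$ for $j\le M'$. By (1),

$$
h(\xi_{\tau-s},(s-j)\delta)=w(j),\qquad 1\le j\le s\le M' .
$$

So the statistics $H_s=H_{\xi_{\tau-s},s}$, which are computed at different points, all concern the same word $w$. By (8), they satisfy (3) for $s\in\mathcal I=\{s\le M':\xi_{\tau-s}\in D'\}$. We apply Proposition 3.4 with $g^*=g_{\xi,\tau}$ and $\Delta=\Delta(\xi,t_0)$. Since $\Delta\le L/\delta$, we have $\Delta/\theta_0\le Cn$. Since $w(s)=\kappa(\xi_{\tau-s})$, the diagonal contains at most

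$$
C(\log n)^3\,\frac{\theta_0+\Delta(\xi,t_0)}a\tag{9}
$$

bad pairs.

Let $B_a=\{\zeta\in D':|\widetilde\kappa_a(\zeta)-\kappa(\zeta)|>(2K+3)a\}$. If $i<M$ and $\xi_i\in B_a$, then $(i,s)$ is bad for at least $M/2$ values of $s$. All these pairs lie on the fewer than $2M$ diagonals just considered. Hence $\#\{i<M:\xi_i\in B_a\}$ is at most four times (9).

*Conclusion.* We integrate this bound over $t_0\in[0,\delta)$ and $\xi\in D'$. Using $(u-a)_+\le u^{p'}/a^{p'-1}$ for $u\ge0$, and Proposition 2.6, we find

$$
\pi'(B_a)\le\frac{C(\log n)^3}a\bigg(\delta\theta_0+\int_{D'}\int_0^1\big(|\widetilde h-h|-a\big)_+dt\,d\xi\bigg)\le\frac{(\log n)^C}{na^{p'}} .
$$

Lemma 3.1, with $b=2K+3$, provides $\widetilde\kappa$. Its construction does not require the knowledge of $\pi'$. ∎

## 5. Least favourable examples

We prove the lower bounds of Theorem 2.9. Consider models indexed by $\omega\in\{0,1\}^N$, such that changing one coordinate gives a Kullback divergence at most $1/2$ between the laws of the observations. Assouad's lemma [19, Theorem 2.12] states that every estimator of $\omega$ makes at least $N/4$ errors in expectation under one of these models.

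Suppose further that there are disjoint sets $B_1,\dots,B_N$ of equal measure and total measure $V$. Suppose that the target function on $B_k$ depends only on $\omega_k$, and that its two versions differ by at least $a'$ everywhere on $B_k$. Then

$$
\text{the minimax }L^p\text{ risk is at least }a'V^{1/p}/8.\tag{10}
$$

Indeed, estimate $\omega_k$ by the version which is closest in $L^p(B_k)$ to a given estimator. If $N'$ coordinates are wrong, the loss of this estimator is at least $\frac12a'V^{1/p}N'/N$.

In all the examples, $Z_0$ is uniform on $D$ and $t^\star=\infty$. The integer $1/r$ is a multiple of $4$, and $a=c_0r^\beta$ with $c_0$ small. We partition $D$ into cubes $C_k$ of side $r$ and lower corner $x_k$, and $C_k^\circ$ is the concentric cube of side $r/2$. Fix a smooth function $\varphi\ge0$ with compact support in $(0,1)^d$, such that $|\nabla\varphi|\le1/2$ and $\varphi=\eta$ on $[1/4,3/4]^d$, for some $\eta\in(0,1/2]$. Put $\varphi_k(x)=\varphi((x-x_k)/r)$.

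We use two elementary facts. A function whose derivatives of order $j$ are $O(ar^{-j})$ for $0\le j\le\ell+1$ has a Hölder norm of order $\beta$ which is $O(c_0)$. Also, for two hazard rates $l_1,l_2$ with values in $[1/2,2]$, the Kullback divergence between the associated laws is

$$
\int_0^\infty\Big(l_1\log\frac{l_1}{l_2}-l_1+l_2\Big)e^{-\int_0^tl_1}\,dt\le2\int_0^\infty(l_1-l_2)^2e^{-t/2}\,dt.\tag{11}
$$

### 5.1. A known flow

Let $\Phi(x,t)=x$, and let $Q(x,\cdot)$ be uniform on $D$. Put $\lambda_\omega=1+a\sum_k\omega_k\varphi_k$, where the sum runs over the cubes contained in $\mathcal K$. These models belong to $\mathcal P_{Lip}$. By (11), the divergence between neighbours is at most $Cnr^da^2$. This is at most $1/2$ if $r\asymp n^{-1/(2\beta+d)}$ and $c_0$ is small.

The two versions of $\lambda$ differ by $\eta a$ on $C_k^\circ$. Those of $f=\lambda e^{-\lambda t}$ differ by at least $ca$ on $C_k^\circ\times[0,1/4]$. Thus (10) gives the lower bound $cn^{-\beta/(2\beta+d)}$ for both functions.

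For $q$, keep the same flow and take $\lambda=1$. Let $\psi$ be smooth, compactly supported in $(0,1)^{2d}$, equal to $1$ on a small cube, and such that $\int\psi(x,z)\,dz=0$ for every $x$. Let $Q(x,\cdot)$ be carried by $D$, with density

$$
q_\omega(\xi)=1+a\sum_k\omega_k\,\psi\Big(\frac{\xi-\xi_k}r\Big),
$$

where the $\xi_k$ are the lower corners of the cubes of side $r$ which partition $D^2$. These models belong to $\mathcal P_{Lip}\cap\mathcal P_Q$. The densities lie in $[1/2,2]$, so the chain rule bounds the divergence between neighbours by $Cnr^{2d}a^2$. With $r\asymp n^{-1/(2\beta+2d)}$, (10) gives the lower bound in b).

### 5.2. An unknown flow

It remains to treat $p>p^\star$, with $\gamma\ge\beta$. We construct a jump rate which is constant outside thin walls, and we perturb the speed of the flow inside each cube. A perturbation is then visible only during the short times at which the process crosses a wall.

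Fix $\sigma_0\in(0,1/4]$ and a smooth function $\chi:E\to[0,1]$ with compact support, equal to $1$ on $D+[0,\sigma_0]e_1$. Here $e_1$ is the first basis vector, and $x^{(1)}$ will denote the first coordinate of $x$. Choose

$$
r^\beta\asymp n^{-\gamma/(\gamma p^\star+1)},\qquad b=r^{\beta/\gamma}\ge r,\qquad\sigma=r\lfloor\sigma_0/b\rfloor .
$$

Then $\sigma\le\sigma_0$ and $r/\sigma\asymp b\to0$. Let $\Phi_0$ be the flow of the vector field $\sigma\chi e_1$.

The walls are located at the points $y_j=1/4+j\sigma$ of $[1/4,1/2]$. These points are multiples of $r$, and their number is of order $1/\sigma$. Let $g$ be smooth, with compact support in $(-1,2)$ and $g(u)=u$ on $[0,1]$. Put

$$
\lambda_0(x)=1+a\sum_jg\Big(\frac{x^{(1)}-y_j}r\Big),\qquad\Theta_\omega(x)=x+r\sum_k\omega_k\varphi_k(x)\,e_1 .
$$

Since $\Theta_\omega-\mathrm{id}$ is $\frac12$-Lipschitz, $\Theta_\omega$ is a diffeomorphism. It preserves each cube and is the identity outside $D$. Our models are

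$$
\lambda_\omega=\lambda_0\circ\Theta_\omega,\qquad\Phi_\omega(x,t)=\Theta_\omega^{-1}\big(\Phi_0(\Theta_\omega(x),t)\big),\qquad Q(x,\cdot)\text{ uniform on }D .
$$

*Regularity.* We have $\overline\lambda_\omega(x,t)=\lambda_0(\Phi_0(\Theta_\omega(x),t))$. Starting from $D$, the first coordinate of $\Phi_0$ increases at speed $\sigma$ until it has passed all the walls, and it never decreases. Hence, for $x\in C_k$ and all $t\ge0$,

$$
\overline\lambda_\omega(x,t)=1+a\sum_jg\Big(\frac{x^{(1)}+\sigma t-y_j}r+\omega_k\varphi_k(x)\Big).\tag{12}
$$

For $t\le1$, the spatial derivatives of order $i\ge1$ of $\Phi_0(\Theta_\omega(\cdot),t)$ are $O(r^{1-i})$. By the chain rule, those of $\overline\lambda_\omega(\cdot,t)$ are $O(ar^{-i})$ on the whole space. By (12), the time derivatives of order $i\ge1$ are $O(ab^{-i})$ on $D$. Since $a=c_0r^\beta=c_0b^\gamma$, Assumptions 2.2 hold for $c_0$ small. On $D\times[0,1]$, the flow $\Phi_\omega(x,t)=\Theta_\omega^{-1}(\Theta_\omega(x)+\sigma te_1)$ is $4$-Lipschitz. The models thus belong to $\mathcal P_{Lip}$.

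*Divergence.* The $Z_i$ are independent and uniform on $D$. By (12), changing $\omega_k$ affects the law of $S_{i+1}$ only if $Z_i\in C_k$. The hazard rate then changes by at most $Ca$, on a set of times which meets each unit interval in measure at most $Cb$. By (11), the divergence is at most

$$
Cnr^da^2b=Cc_0^2\,n\,(r^\beta)^{p^\star+1/\gamma},
$$

which is at most $1/2$ for $c_0$ small.

*Separation for $\lambda$.* Let $\omega_k$ vary only for the cubes of $\mathcal K$ which lie in a slab $\{y_j\le x^{(1)}\le y_j+r\}$, and set the other coordinates to zero. By (12) at $t=0$, the two versions of $\lambda$ differ by $\eta a$ on $B_k=C_k^\circ$. The total measure of these sets is $V\asymp r/\sigma\asymp b$.

*Separation for $f$.* Let $\omega_k$ vary instead for the cubes which lie in a slab $\{y_j-\sigma/2\le x^{(1)}\le y_j\}$. Their total volume is of order $1$. Put

$$
B_k=\{(x,t):\ x\in C_k^\circ,\ 0\le x^{(1)}+\sigma t-y_j\le r/2\}\subset D\times[0,1].
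$$

Again $V\asymp r/\sigma\asymp b$. On $B_k$, the two versions of $\overline\lambda$ differ by $\eta a$, while those of $G$ differ by at most $Cab=o(a)$. The two versions of $f$ therefore differ by at least $ca$.

In both cases, (10) gives the lower bound $c\,a\,b^{1/p}\asymp n^{-(\gamma+1/p)/(\gamma p^\star+1)}$. This completes the proof of Theorem 2.9. ∎

## Appendix A. Proof of Proposition 3.4

*The rule.* Let $H_s\in\mathbf R^{\mathcal A_s}$. For $k\ge1$ and $\theta\in\{\theta_0,2\theta_0,4\theta_0,\dots\}$, put

$$
\widehat V_k(\theta,s)=\Big\{g\in\mathcal G:\ \Big|\sum_{j\in A}g(j)-H_s(A)\Big|\le k(a\,\#A+\theta)\ \text{ for all }A\in\mathcal A_s\Big\}.
$$

Let $\theta_s$ be the smallest $\theta$ such that $\widehat V_2(\theta,s)\ne\emptyset$. Let $k_s$ be the smallest even integer $k\ge2$ such that

$$
\#\widehat V_{k+2}(\theta_s,s)\le2\,\#\widehat V_k(\theta_s,s).\tag{13}
$$

The cardinality more than doubles at each failure of (13). Hence $k_s\le2\log_2\#\mathcal G+2\le K-1$. We define $\Pi_s(H_s)$ as the lower median of the letters $g(s)$, for $g\in\widehat V_{k_s}(\theta_s,s)$.

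*Comparison with nested sets.* For $s\le M'$, define $V_k(\theta,s)$ in the same way as $\widehat V_k(\theta,s)$, with $\sum_{j\in A}w(j)$ in place of $H_s(A)$. The families $\mathcal A_s$ increase with $s$, so the sets $V_k(\theta,s)$ decrease with $s$. By (3), for $s\in\mathcal I$,

$$
\widehat V_k(\theta,s)\subset V_{k+1}(\theta,s),\qquad V_k(\theta,s)\subset\widehat V_{k+1}(\theta,s).\tag{14}
$$

For every $A\subset\{1,\dots,M'\}$, we have

$$
\Big|\sum_{j\in A}(g^*(j)-w(j))\Big|\le a\,\#A+\Delta.\tag{15}
$$

Thus $g^*\in V_1(\theta,s)\subset\widehat V_2(\theta,s)$ as soon as $\theta\ge\Delta$. It follows that $\theta_s\le\max(\theta_0,2\Delta)$ for $s\in\mathcal I$.

For $s\in\mathcal I$, put $V(s)=V_{k_s+1}(\theta_s,s)$, which is nonempty by (14). Say that a word $g$ *disagrees* at $j$ if $|g(j)-g^*(j)|>(2K+1)a$.

Let $g\in V(s)$. The set $A=\{j\le s:g(j)-g^*(j)>(2K+1)a\}$ belongs to $\mathcal A_s$. By the definition of $V(s)$ and (15),

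$$
(2K+1)a\,\#A\le K(a\,\#A+\theta_s)+a\,\#A+\Delta .
$$

Hence $\#A\le(\theta_s+\Delta)/a$. The same argument applies to $g^*-g$. Consequently,

$$
\text{each }g\in V(s)\text{ disagrees at no more than }6(\theta_0+\Delta)/a\text{ indices }j\le s.\tag{16}
$$

*Counting the mistakes.* Call $s\in\mathcal I$ a *mistake* if $|\Pi_s(H_s)-g^*(s)|>(2K+1)a$. At a mistake, at least half of the words of $\widehat V_{k_s}(\theta_s,s)$ disagree at $s$. By (13) and (14), these words belong to $V(s)$, and there are at least $\#V(s)/4$ of them.

Group the mistakes according to the value of

$$
\big(\theta_s,\ k_s,\ \lfloor\log_{8/7}\#V(s)\rfloor\big).
$$

There are at most $CK^2\log(2+\Delta/\theta_0)$ groups. Let $s^+$ be the largest element of a group, and let $s$ be any element of this group. Then $V(s^+)\subset V(s)$ and $\#V(s^+)\ge\frac78\#V(s)$. So the number of words of $V(s^+)$ which disagree at $s$ is at least

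$$
\frac{\#V(s)}4-\frac{\#V(s)}8\ge\frac{\#V(s^+)}8 .
$$

We count the pairs $(g,s)$ such that $g\in V(s^+)$, $s$ belongs to the group, and $g$ disagrees at $s$. By (16) at $s^+$, there are at most $6\,\#V(s^+)(\theta_0+\Delta)/a$ of them. The group therefore has at most $48(\theta_0+\Delta)/a$ elements.

Finally, if $|\Pi_s(H_s)-w(s)|>(2K+3)a$, then either $s$ is a mistake or $|g^*(s)-w(s)|>2a$. The latter happens for at most $\Delta/a$ indices. Adding the two counts proves the proposition. ∎
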